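\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conclusion}[theorem]{Conclusion}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Ax}{{\rm Ax}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\cA}{{\mathscr A}}
\newcommand{\cH}{{\mathscr H}}
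\newcommand{\cS}{{\mathscr S}}
\newcommand{\V}{{\mathbf V}}
\newenvironment{PROOF}[1]
 {\begin{proof}\renewcommand{\qedsymbol}{$\square_{#1}$}}{\end{proof}}

\begin{document}

\title[How much of well met is needed]{Forcing axioms for $(<\mu)$-complete $\mu^+$-c.c.:\\ how much of well met is needed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu=\mu^{<\mu}>\aleph_0$. Shelah showed that his forcing axiom for $(<\mu)$-complete forcing notions with a strong $\mu^+$-c.c.\ becomes false if we drop the demand that compatible conditions have a lub. We find the exact threshold: the lub may be replaced by finitely many upper bounds, but not by countably many. We prove that two of the axioms $\Ax^\varepsilon_\mu$ are equivalent when the lengths have the same cofinality, and contradict each other otherwise. The original axiom implies none of them, even for $\mu=\aleph_1$.
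\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{How Much of Well Met is Needed?}\

We continue Shelah \cite{Sh1036}, and keep its names for the conditions defined there. Throughout $\mu=\mu^{<\mu}>\aleph_0$. A forcing notion is a quasi order, and $p\le q$ means that $q$ is stronger.

\begin{definition}\label{x1}
1) We consider the following properties of a forcing notion $\bbP$.
\begin{enumerate}
\item[$(1)_a$] Increasing sequences of length $<\mu$ have a least upper bound (lub).
\item[$(1)_b$] Increasing sequences of length $<\mu$ have an upper bound.
\item[$(1)_c$] $\bbP$ is strategically $\alpha$-complete for all $\alpha<\mu$.
\item[$(2)_b$] For any $\langle p_\delta:\delta<\mu^+\rangle$ there are a club $E$ of $\mu^+$ and a regressive function $f$ on $E\cap S^{\mu^+}_\mu$ such that $p_\delta,p_{\delta'}$ are compatible whenever $f(\delta)=f(\delta')$.
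\item[$(3)_a$] $\bbP$ is \emph{well met}: compatible pairs have a lub.
\item[$(3)_{b,\varepsilon}$] ($\varepsilon<\mu$ limit.) Two increasing $\varepsilon$-sequences which are termwise compatible have a common upper bound.
\item[$(3)^k$] ($2\le k<\omega$.) If $k$ increasing $\omega$-sequences are given, and for each $n$ their $n$-th terms have a common upper bound, then so do the sequences. Thus $(3)^2$ is $(3)_{b,\omega}$.
\end{enumerate}

\noindent 2) $\bbP$ is \emph{$\mu$-centered} if it is the union of $\mu$ sets, in each of which any $<\mu$ members have an upper bound in $\bbP$. This implies $(2)_b$.

\noindent 3) $\bbP$ is \emph{finitely met} (\emph{countably met}) if any two conditions have a finite (countable) set $Z$ of common upper bounds such that each of their common upper bounds is above a member of $Z$. Well met is the case $|Z|\le1$.

\noindent 4) $\Ax_{\kappa,\mu}(K)$ says that for $\bbP$ in the class $K$, any $<\kappa$ dense open subsets of $\bbP$ are all met by some directed set. We omit $\kappa$ when $\kappa=\mu^{++}$, which is the first non-trivial case. The \emph{well met axiom} is the axiom for $(1)_b+(2)_b+(3)_a$.
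\end{definition}

The well met axiom goes back to \cite{Sh80}; for Baumgartner's related axiom see \cite{Ba}. Cummings, D\v{z}amonja, Magidor, Morgan and Shelah \cite[1.2, 1.4]{CDMMS} showed that the axiom is still consistent with $(3)_{b,\omega}$ in place of $(3)_a$. The main negative result of \cite{Sh1036}, Conclusion 1.9, is that $\Ax_\mu((1)_a+(2)_b)$ is false. For $\mu=\aleph_1$, a result of this kind is already in Shelah--Stanley \cite{ShSt}. For the effect of weakening the chain condition instead, see \cite{LR}. We locate the point at which the axiom fails.

\begin{theorem}\label{A}
1) There is a countably met, $\mu$-centered forcing notion of cardinality $\le\mu^+$ satisfying $(1)_b$, with $\mu^+$ dense open subsets which no directed set meets.

\noindent 2) The axiom for finitely met forcing notions satisfying $(1)_b+(2)_b$ is consistent.
\end{theorem}

The content is in part (1); part (2) follows from \cite{CDMMS} and K\"onig's lemma. Our example satisfies $(1)_b$ and not $(1)_a$. If measurable cardinals are consistent, this cannot be improved for all $\mu$; see \ref{b9}.

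\subsection{Can Two Versions of the Axiom Hold Together?}\

For each limit $\varepsilon<\mu$, Shelah \cite{Sh546} introduced a chain condition $(2)^\varepsilon_c$, given by a game of length $\varepsilon$ and preserved by $(<\mu)$-support iterations; see \ref{z3}. Let $\Ax^\varepsilon_\mu$ be $\Ax_\mu((1)_c+(2)^\varepsilon_c)$. In \cite[\S3]{Sh1036}, axioms with different regular lengths are separated in a suitable forcing extension. In fact they exclude each other in ZFC.

\begin{theorem}\label{B}
Let $\varepsilon,\varepsilon'<\mu$ be limit ordinals.

\noindent 1) If $\cf(\varepsilon)=\cf(\varepsilon')$ then $\Ax^\varepsilon_\mu$ and $\Ax^{\varepsilon'}_\mu$ are equivalent.

\noindent 2) Otherwise they contradict each other. This remains so if they are restricted to $\mu$-centered forcing notions of cardinality $\le\mu^+$ satisfying $(1)_a+(3)_{b,\varepsilon}$ and $(1)_a+(3)_{b,\varepsilon'}$ respectively.
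\end{theorem}

More generally, we attach an axiom to each $S\subseteq\mu$. A family of these axioms can hold together exactly when the sets lie in a normal filter (\ref{c6}). For an analogous incompatibility under CH see \cite{ALM}.

Question 0.6(3) of \cite{Sh1036} asks for a model of the well met axiom in which $\Ax^\varepsilon_\mu$ fails. Arguments which compare two cofinalities, there and here, need $\mu>\aleph_1$. The case $\mu=\aleph_1$ takes a different idea. That idea also gives a ZFC answer to Kolesnikov's question \cite[0.1]{Sh1036}; the separating examples of \cite{Sh1036} live in extensions by $\mu$-Cohen forcing.

\begin{theorem}\label{C}
1) For every $\mu$, including $\aleph_1$, and every limit $\varepsilon<\mu$, there is a forcing extension preserving cardinals and $\mu^{<\mu}=\mu$ in which the well met axiom holds and $\Ax^\varepsilon_\mu$ fails.

\noindent 2) There is a $\mu$-centered forcing notion satisfying $(1)_a$, and $(3)_{b,\varepsilon}$ for all limit $\varepsilon<\mu$, which is not equivalent to any forcing notion satisfying $(1)_b+(3)_a$.
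\end{theorem}

Theorem \ref{A} is proved in \S2, Theorem \ref{B} in \S3 and Theorem \ref{C} in \S4. In \S4 we also show that for $\mu=\aleph_1$ the axioms given by $(3)^2,(3)^3,\dots$ are strictly decreasing in strength.

\subsection{Preliminaries}\

\begin{notation}
$S^\lambda_\theta=\{\delta<\lambda:\cf(\delta)=\theta\}$. We write $e\trianglelefteq e'$ if $e$ is an initial segment of $e'$. $\cH(\mu)$ is the family of sets hereditarily of cardinality $<\mu$, so $|\cH(\mu)|=\mu$. Normal filters on $\mu$ are proper and contain the clubs. When necessary we add a least element to a forcing notion.

A \emph{pressing down relation} is the equivalence relation $f(\delta)=f(\delta')$ defined by a regressive $f$ on $E\cap S^{\mu^+}_\mu$, for a club $E$ of $\mu^+$. By Fodor's lemma it has a stationary class.
\end{notation}

\begin{observation}\label{z2}
If $y_\delta\in{}^{<\mu}\delta$ for $\delta\in S^{\mu^+}_\mu$, then $\delta\mapsto y_\delta$ is constant on the classes of some pressing down relation. Hence any $<\mu$ pressing down relations have a common refinement.
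\end{observation}

\begin{PROOF}{\ref{z2}}
List ${}^{<\mu}(\mu^+)$ in order type $\mu^+$. For a club of $\delta$, every sequence whose range is bounded in $\delta$ has index $<\delta$.
\end{PROOF}

\begin{definition}[{\cite[1.1]{Sh546}}]\label{z3}
$\bbP$ satisfies $(2)^\varepsilon_c$ if COM has a winning strategy in the following game of $\varepsilon$ moves. In move $\zeta$, COM chooses a pressing down relation $\sim_\zeta$ and $\langle q^\zeta_\delta:\delta<\mu^+\rangle$, with $q^\zeta_\delta$ above $p^\xi_\delta$ for all $\xi<\zeta$; for $\zeta=0$ his choices are trivial. Then INC chooses $p^\zeta_\delta\ge q^\zeta_\delta$ for $\delta<\mu^+$. COM wins if he can always move, and $\{p^\zeta_\delta,p^\zeta_{\delta'}:\zeta<\varepsilon\}$ has an upper bound whenever $\delta\sim_\zeta\delta'$ for all $\zeta$. Each demand is made only for $\delta,\delta'$ in the intersection of $S^{\mu^+}_\mu$ with some club.
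\end{definition}

\begin{observation}\label{z4}
Assume $\bbP$ satisfies $(1)_b$.

\noindent 1) If $\bbP$ is well met then it satisfies every $(3)_{b,\varepsilon}$.

\noindent 2) If $\bbP$ is finitely met then it satisfies every $(3)^k$.

\noindent 3) If $\bbP$ satisfies $(2)_b+(3)_{b,\varepsilon}$ then it satisfies $(2)^\varepsilon_c$.
\end{observation}

\begin{PROOF}{\ref{z4}}
1) The termwise lubs form an increasing sequence.

2) By induction on $k$, the $n$-th terms have a finite non-empty set $Z_n$ of common upper bounds such that every common upper bound is above one of them. Each member of $Z_{n+1}$ is above a member of $Z_n$. By K\"onig's lemma there is an increasing sequence in $\prod_nZ_n$; take an upper bound.

3) COM plays upper bounds, together with a relation witnessing $(2)_b$ for them.
\end{PROOF}

\section{Predicting $\mu^+$ functions; the basic example}

In place of the theorem on ladder systems used in \cite{Sh1036}, we use the following ideal. The proof that it is proper is the weak diamond argument of Devlin--Shelah \cite{DS}.

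\begin{definition}\label{a1}
A sequence $\bar b=\langle b_\delta:\delta<\mu^+\rangle$ in ${}^\mu\mu$ is \emph{predictable on} $W\subseteq\mu$ if there are a club $E$ of $\mu$ and $t_\delta\in{}^\mu\mu$ $(\delta<\mu^+)$ such that
\[
\alpha\in E\cap W\ \wedge\ t_\delta\rest\alpha=t_{\delta'}\rest\alpha\quad\Rightarrow\quad b_\delta(\alpha)=b_{\delta'}(\alpha).
\]
Let $J$ be the family of $W\subseteq\mu$ on which every such $\bar b$ is predictable. We may equivalently let all the functions take values in $\cH(\mu)$.
\end{definition}

\begin{theorem}\label{a2}
$J$ is a normal ideal containing the non-stationary sets, and $\mu\notin J$.
\end{theorem}

\begin{PROOF}{\ref{a2}}
Clearly $J$ is closed under subsets and contains the non-stationary sets. Let $W_i\in J$ for $i<\mu$ and let $\bar b$ be given, with witnesses $E_i,\bar t^{\,i}$ for $W_i$. Put $t_\delta(\gamma)=\langle t^i_\delta\rest\gamma:i\le\gamma\rangle$. For limit $\alpha$, $t_\delta\rest\alpha$ determines $t^i_\delta\rest\alpha$ for all $i<\alpha$. So $\bar t$ and the limit ordinals in the diagonal intersection of the $E_i$ witness that $\bar b$ is predictable on the diagonal union of the $W_i$. It follows that $J$ is closed under diagonal unions, and hence under unions of $<\mu$ sets.

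Suppose $\mu\in J$. Let the functions $b^0_\delta$ $(\delta<\mu^+)$ be pairwise distinct. Given $\bar b^n$, choose witnesses $E_n,\bar t^{\,n}$ for its predictability on $\mu$, with the $E_n$ decreasing. Writing $\alpha_n=\min(E_n\setminus(\alpha+1))$, define
\[
b^{n+1}_\delta(\alpha)=\langle(b^m_\delta\rest\alpha_n,\ t^m_\delta\rest\alpha_n):m\le n\rangle .
\]
Let $E=\bigcap_nE_n$. As $|\cH(\mu)|=\mu$, there are $\delta\ne\delta'$ such that for $\alpha=\min(E)$:
\begin{enumerate}
\item[$(*)_\alpha$] $t^n_\delta\rest\alpha=t^n_{\delta'}\rest\alpha$ for every $n$.
\end{enumerate}
If $(*)_\alpha$ holds and $\alpha\in E$, then $b^{n+1}_\delta(\alpha)=b^{n+1}_{\delta'}(\alpha)$ for every $n$. So for every $m$, the functions $b^m_\delta,b^m_{\delta'}$ agree below $\sup_n\alpha_n$, and so do $t^m_\delta,t^m_{\delta'}$. But $\sup_n\alpha_n$ is the next member of $E$ after $\alpha$. By induction $(*)_\alpha$ holds for all $\alpha\in E$, and $b^0_\delta=b^0_{\delta'}$, a contradiction.
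\end{PROOF}

\begin{definition}\label{a3}
1) For $A\subseteq{}^\mu\mu$ let $X(A)$ be the set of \emph{splitting levels} $\min\{\alpha:b(\alpha)\ne b'(\alpha)\}$, for $b\ne b'$ in $A$. Let $h(A)=\sup\{\alpha+1:\alpha\in X(A)\}$.

\noindent 2) Given $\bar b$, a \emph{variant} of $b_\delta$ is a member of ${}^\mu\mu$ agreeing with $b_\delta$ except possibly at $0$. Let $B$ be the set of all variants of the $b_\delta$.

\noindent 3) For $W\subseteq\mu$, the conditions of $\bbP_{W,\bar b}$ are the pairs $p=(e,v)$ such that:
\begin{enumerate}
\item[(a)] $e$ is a closed bounded subset of $\mu$ with $\min(e)=1$; we let $\beta_p=\max(e)$;
\item[(b)] $v\in[B]^{<\mu}$, $h(v)\le\beta_p$ and $X(v)\cap e\cap W=\emptyset$.
\end{enumerate}
The order is: $p\le q$ iff $e_p\trianglelefteq e_q$ and $v_p\subseteq v_q$.
\end{definition}

\begin{claim}\label{a4}
1) $\bbP_{W,\bar b}$ has cardinality $\le\mu^+$, satisfies $(1)_a$ and is $\mu$-centered.

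\noindent 2) Let $\langle p_i:i<\varepsilon\rangle$ and $\langle q_i:i<\varepsilon\rangle$ be increasing and termwise compatible, where $\varepsilon<\mu$. Let $\beta=\sup\{\beta_{p_i},\beta_{q_i}:i<\varepsilon\}$. If the supremum is attained, or $\beta\notin W$, then the sequences have a common upper bound.

\noindent 3) There are $\mu^+$ dense open sets such that, if a directed set meets them all, then $\bar b$ is predictable on $W$.
\end{claim}

\begin{PROOF}{\ref{a4}}
We use the following repeatedly.
\begin{enumerate}
\item[$(*)$] If $(e,v)$ satisfies the definition except possibly for $h(v)\le\max(e)$, then $(e\cup\{\gamma\},v)$ is a condition for all large $\gamma<\mu$.
\end{enumerate}

1) The lub of an increasing sequence consists of the closure of the union of the $e$'s and the union of the $v$'s. If a new maximum is added, it is above all the splitting levels. Next, the set $\{b\rest(\beta_p+1):b\in v_p\}$ determines $X(v_p)\cap(\beta_p+1)$. So by $(*)$, any $<\mu$ conditions which agree on this set and on $e$ have an upper bound.

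2) The sets $e_{p_i},e_{q_j}$ are $\trianglelefteq$-comparable. Let $e$ be the closure of their union, and let $v$ be the union of all the $v_{p_i},v_{q_i}$. Any point of $e\cap W$ and any two members of $v$ appear in $p_i$ or $q_i$ for a single $i$. Since $p_i,q_i$ are compatible, $X(v)\cap e\cap W=\emptyset$. Apply $(*)$.

3) Take the sets $\{p:\beta_p>\gamma\}$ for $\gamma<\mu$, and $\{p:v_p$ contains a variant of $b_\delta\}$ for $\delta<\mu^+$. The latter are dense because a variant with a new value at $0$ creates only the splitting level $0$. Let $G$ be directed and meet these sets. Then $E=\bigcup_{p\in G}e_p$ is a club, and $H=\bigcup_{p\in G}v_p$ satisfies $X(H)\cap E\cap W=\emptyset$. Choose a variant $t_\delta\in H$ of each $b_\delta$. As $0\notin E$, these witness predictability.
\end{PROOF}

Taking $W=\mu$ and an unpredictable $\bar b$ gives a short proof of \cite[1.9]{Sh1036}.

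\section{Finitely met versus countably met}

\begin{hypothesis}
$\bar b$ is not predictable on $\mu$, and $B$ is as in \ref{a3}.
\end{hypothesis}

\begin{discussion}
An upper bound of two conditions of $\bbP_{\mu,\bar b}$ must pass all their new splitting levels, and there are many ways to do so. We add conditions which leave such levels pending. They carry counters, taken from a countable set, which prevent an increasing sequence from converging to a pending level. An ordinal counter takes care of countable cofinality, and a rational counter takes care of uncountable cofinality.
\end{discussion}

\begin{definition}\label{b3}
For $\tau\le\mu$ let $C_\tau$ be a cofinal subset of $\tau$ of order type $\omega$ if $\cf(\tau)=\aleph_0$, and let $C_\tau=\emptyset$ otherwise. For bounded $X\subseteq\mu$ and $\alpha\in\mu\setminus X$ let
\[
\tau_X(\alpha)=\min((X\cup\{\mu\})\setminus\alpha),\qquad
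c_X(\alpha)=\min((C_\tau\cup\{\tau\})\setminus\alpha)\ \text{ where }\tau=\tau_X(\alpha).
\]
Suppose $e\subseteq\mu$ is closed and disjoint from $X$, and $\beta\le\beta'$ are in $e$. The \emph{cost} $n_X(\beta,\beta')$ along $e$ is the number of values of $c_X$ on $e\cap[\beta,\beta']$ other than $c_X(\beta)$ and $\mu$.
\end{definition}

\begin{observation}\label{b4}
1) $c_X$ is non-decreasing, and $n_X(\beta,\beta'')=n_X(\beta,\beta')+n_X(\beta',\beta'')$ for $\beta\le\beta'\le\beta''$ in $e$.

\noindent 2) $n_X(\beta,\beta')$ is finite iff $\tau_X$ takes finitely many values on $e\cap[\beta,\beta']$.

\noindent 3) The family of sets $X$ with this property is closed under subsets and finite unions.
\end{observation}

\begin{PROOF}{\ref{b4}}
If $\alpha<\alpha'$ and $\tau_X(\alpha)\ne\tau_X(\alpha')$, then $c_X(\alpha)\le\tau_X(\alpha)<\alpha'\le c_X(\alpha')$. This gives (1) and one direction of (2). For the other direction, if $\tau\in X$ is a limit then $e\cap\tau$ is bounded in $\tau$. So each value of $\tau_X$ gives only finitely many values of $c_X$. For (3), $\tau_X(\alpha)$ determines $\tau_Y(\alpha)$ when $Y\subseteq X$, and $\tau_{X\cup Y}=\min(\tau_X,\tau_Y)$.
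\end{PROOF}

\begin{definition}\label{b5}
1) A \emph{guard at $\beta$} is a triple $g=(X,\xi,\rho)$, where $X$ is a bounded subset of $\mu\setminus(\beta+1)$, $\xi<\omega^\omega$ (ordinal exponentiation) and $\rho$ is rational. We say that $g$ is \emph{on} $X$.

\noindent 2) Let $e,\beta,\beta'$ be as in \ref{b3}. We write $g\to g'$ (along $e$, from $\beta$ to $\beta'$) if $g'=(X\setminus\beta',\xi',\rho')$ is a guard at $\beta'$ such that:
\begin{enumerate}
\item[(a)] $n_X(\beta,\beta')$ is finite and $\xi'+n_X(\beta,\beta')\le\xi$;
\item[(b)] $\rho\le\rho'$, and $\rho<\rho'$ if $\beta<\beta'$.
\end{enumerate}

\noindent 3) For $Y\subseteq X$, the \emph{restriction} of $g$ to $Y$ is $g|Y=(Y,\omega\cdot\xi+m,\rho)$. Here, with $\tau=\tau_X(\beta)$ and $\tau'=\tau_Y(\beta)$, we let $m=|C_{\tau'}\cap[\beta,\tau)|$ if $\tau<\tau'$, and $m=0$ if $\tau=\tau'$.

\noindent 4) The set \emph{generated} by a set of guards at $\beta$ is its closure under restriction, together with all guards on $\emptyset$.
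\end{definition}

\begin{claim}\label{b6}
Fix $e$ and $\beta\le\beta'\le\beta''$ in $e$, and let $g$ be a guard at $\beta$ on a set $X$ disjoint from $e$.

\noindent 1) $g\to g''$ from $\beta$ to $\beta''$ iff $g\to g'\to g''$ for some guard $g'$ at $\beta'$.

\noindent 2) If $g\to g'$ from $\beta$ to $\beta'$ and $Y\subseteq X$, then $g|Y\to g'|(Y\setminus\beta')$.
\end{claim}

\begin{PROOF}{\ref{b6}}
1) Use \ref{b4}(1). To find $g'$, take $\xi'=\xi''+n_X(\beta',\beta'')$ and use the density of the rationals.

2) Let $\xi,\xi'$ be the ordinals of $g,g'$, and let $m,m'$ be the numbers used in the two restrictions. By \ref{b4}, $n=n_Y(\beta,\beta')$ is finite. We need $\omega\cdot\xi'+m'+n\le\omega\cdot\xi+m$, which is clear if $\xi'<\xi$.

So assume $\xi'=\xi$, whence $n_X(\beta,\beta')=0$. Let $\tau,\tau'$ be as in \ref{b5}(3). Each $\alpha\in e\cap[\beta,\beta']$ is either below $\tau$ or above all of $X$. If $\tau=\tau'$, then $c_Y=c_X$ at these points, and $n=m'=0$. If $\tau<\tau'$, then
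\[
n\le|C_{\tau'}\cap[\beta,\min(\beta',\tau))|\quad\text{and}\quad m'=|C_{\tau'}\cap[\beta',\tau)|,
\]
so $m'+n\le m$.
\end{PROOF}

\begin{definition}\label{b7}
The conditions of $\bbQ$ are the triples $p=(e,\cA,\Gamma)$ such that, writing $v=\bigcup\cA$:
\begin{enumerate}
\item[(a)] $e$ is a closed bounded subset of $\mu$ with $\min(e)=1$; we let $\beta_p=\max(e)$;
\item[(b)] $\cA$ is a family of $<\mu$ members of $[B]^{<\mu}$, $h(A)\le\beta_p$ for $A\in\cA$, and $X(v)\cap e=\emptyset$;
\item[(c)] for $A,A'\in\cA$, the function $\tau_{X(A\cup A')}$ takes finitely many values on $e\setminus\max(h(A),h(A'))$;
\item[(d)] $v$ is the union of finitely many members of $\cA$;
\item[(e)] $\Gamma$ is a finitely generated set of guards at $\beta_p$ on subsets of $X_p:=X(v)\setminus\beta_p$, and it contains a guard on $X_p$.
\end{enumerate}
Let $p\le q$ iff $e_p\trianglelefteq e_q$, $\cA_p\subseteq\cA_q$, and for every $g\in\Gamma_p$ there is $g'\in\Gamma_q$ with $g\to g'$ along $e_q$, from $\beta_p$ to $\beta_q$. We call $p$ \emph{plain} if $X_p=\emptyset$.
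\end{definition}

By \ref{b6}(1) this is a quasi order. By \ref{b6}(2) it suffices to check the last demand for generators of $\Gamma_p$. Clearly $|\bbQ|\le\mu^+$.

\begin{claim}\label{b8}
$\bbQ$ satisfies $(1)_b$, is $\mu$-centered and is countably met. There are $\mu^+$ dense open subsets of $\bbQ$ which no directed set meets.
\end{claim}

\begin{PROOF}{\ref{b8}}
We start with the analogue of $(*)$ in \ref{a4}.
\begin{enumerate}
\item[$\boxplus$] Let $(e,\cA)$ satisfy (a)--(c), let $v=\bigcup\cA$, and let $\gamma>\max(e)$ with $\gamma\ge h(v)$. Then $e\cup\{\gamma\}$ and $\cA\cup\{v\}$, with the guards on $\emptyset$, form a plain condition. It is above every $q$ such that $e_q\trianglelefteq e$, $\cA_q\subseteq\cA$, and $n_X(\beta_q,\max(e))\le\xi$ for all $(X,\xi,\rho)\in\Gamma_q$.
\end{enumerate}
Indeed, clause (c) is trivial for pairs involving $v$. The point $\gamma$ adds no cost, since $c_X(\gamma)=\mu$. In particular, the plain conditions are dense.

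\medskip\noindent\underline{Completeness}. Let $\langle p_i:i<\theta\rangle$ be increasing, with $\theta<\mu$ regular, and write $\beta_i=\beta_{p_i}$. Let $e^*=\bigcup_ie_{p_i}$, $\beta=\sup(e^*)$, $e=e^*\cup\{\beta\}$ and $\cA=\bigcup_i\cA_{p_i}$. If $\beta\in e^*$ then $\boxplus$ applies. So assume not; then $\cf(\beta)=\theta$.

Fix $i$ and $(X,\xi,\rho)\in\Gamma_{p_i}$. The function $c_X$ is constant on a final segment of $e^*$. Otherwise there are $i=i_0<i_1<\dots$ with every $n_X(\beta_{i_l},\beta_{i_{l+1}})$ positive, and following the guard through the conditions $p_{i_l}$ gives a decreasing sequence of ordinals. Let $c$ be the eventual value, so $c\ge\beta$.

Suppose $\beta\in X$. Then $c=\beta$ and $\tau_X$ is eventually equal to $\beta$, so $\theta=\cf(\beta)>\aleph_0$. For $j\ge i$, the set $\Gamma_{p_j}$ contains a guard on $X\setminus\beta_j\ne\emptyset$. Only finitely many rationals occur in such guards; let $\rho_j$ be the largest. Then $\beta_j<\beta_l$ implies $\rho_j<\rho_l$. This gives an uncountable increasing sequence of rationals, which is impossible.

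So $\beta\notin X$, and therefore $c_X(\beta)=c$. Hence $n_X(\beta_i,\beta)=n_X(\beta_i,\beta_j)$ for large $j$, and this number is finite and $\le\xi$. Taking $X=X_{p_i}$ for each $i$, we see that $(e,\cA)$ satisfies (b) and, by \ref{b4}, also (c). Now $\boxplus$ gives an upper bound.

\medskip\noindent\underline{Centeredness}. The \emph{trace} of $A\in\cA_p$ is $\{b\rest(\beta_p+1):b\in A\}$. It determines $h(A)$, and the traces of $A,A'$ determine $X(A\cup A')\cap(\beta_p+1)$. Consider $<\mu$ plain conditions with the same $e$ and the same set of traces, and let $\cA$ be the union of their families. Then $(e,\cA)$ satisfies (b). It satisfies (c), because splitting levels above $\max(e)$ contribute at most one more value of $\tau_{X(A\cup A')}$ on $e$. By $\boxplus$ the conditions have an upper bound. There are only $\mu$ possibilities for $e$ and the set of traces, so we classify each condition by those of a plain extension.

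\medskip\noindent\underline{Countably met}. Let $p,q$ be compatible, with $\beta_p\le\beta_q$. Put
\[
e=e_q,\quad\beta=\beta_q,\quad\cA=\cA_p\cup\cA_q,\quad X=X(\textstyle\bigcup\cA)\setminus\beta .
\]
The pair $(e,\cA)$ satisfies (d), and it inherits (b) and (c) from any common upper bound. Fix finite generating sets of $\Gamma_p$ and $\Gamma_q$. Let $\mathscr Y$ consist of $X$ and the sets $Y\setminus\beta$, where one of these generators is on $Y$. Let $Z$ be the set of common upper bounds $(e,\cA,\Gamma)$ of $p,q$ such that $\Gamma$ is generated by finitely many guards on members of $\mathscr Y$. As $\mathscr Y$ is finite, $Z$ is countable.

Let $u\ge p,q$. For each of the fixed generators $g$ there is $g''\in\Gamma_u$ with $g\to g''$. By \ref{b6}(1) choose a guard $g'$ at $\beta$ with $g\to g'\to g''$.

We also need a guard on $X$. By (d), $X$ is covered by finitely many sets $X(A\cup A')$ with $A,A'\in\cA$, and $h(A),h(A')\le\beta$. So by clause (c) for $u$ and by \ref{b4}, the cost $n=n_X(\beta,\beta_u)$ along $e_u$ is finite. Since $X\setminus\beta_u\subseteq X_u$, the set $\Gamma_u$ contains some $(X\setminus\beta_u,\xi,\rho)$, and
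\[
(X,\xi+n,\rho-1)\to(X\setminus\beta_u,\xi,\rho).
\]
Let $\Gamma$ be generated by $(X,\xi+n,\rho-1)$ and the guards $g'$. Then $(e,\cA,\Gamma)$ belongs to $Z$ and is below $u$.

\medskip\noindent\underline{The dense sets}. Use the sets from \ref{a4}(3). To add a variant $b$ of $b_\delta$, choose it with a new value at $0$, put $\{b\}$ into $\cA$, and apply $\boxplus$. As in \ref{a4}(3), a directed set meeting all these sets would make $\bar b$ predictable on $\mu$.
\end{PROOF}

\begin{proof}[Proof of Theorem \ref{A}]
Part (1) holds by \ref{a2} and \ref{b8}. Part (2) follows from \ref{z4}(2) and the consistency of the axiom for $(1)_b+(2)_b+(3)_{b,\omega}$. The latter is \cite[1.4]{CDMMS}, and is also a case of \ref{c5} below.
\end{proof}

\begin{remark}\label{b9}
Suppose $\theta<\mu$ is measurable. Then every countably met forcing notion satisfying $(1)_a$ satisfies $(3)_{b,\theta}$.

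To see this, let $r_j$ be an upper bound of the $j$-th terms $p_j,q_j$, and fix a $\theta$-complete uniform ultrafilter on $\theta$. Choose an increasing sequence $\langle t_i:i<\theta\rangle$, with $t_0=p_0$ and $t_{i+1}\ge p_i,q_i$, such that each $t_i$ is below almost all $r_j$. At successors, countably many upper bounds of $t_i,p_i,q_i$ suffice to lie below all others, so one of them is below almost all $r_j$. At limits take the lub. An upper bound of the $t_i$ is as required.

So by \ref{c2} and \ref{c5}, for such $\mu$ the axiom for countably met forcing notions satisfying $(1)_a+(2)_b$ is consistent.
\end{remark}

\begin{question}
For $\mu=\aleph_1$, can the example in \ref{A}(1) satisfy $(1)_a$?
\end{question}

\section{Forcing axioms which contradict each other}

In \cite[\S3]{Sh1036}, a forcing notion is made to satisfy $(2)^\sigma_c$ by exempting points of cofinality $\sigma$ from uniformization. We exempt an arbitrary set of levels, and then combine the resulting axioms by means of $J$.

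\begin{definition}\label{c1}
For $S\subseteq\mu$, let $K_S$ be the class of forcing notions $\bbQ$ which satisfy $(1)_b+(2)_b$ and have a monotone \emph{height} function $\hgt:\bbQ\to\mu$ such that:
\begin{enumerate}
\item[(a)] $\{p:\hgt(p)>\gamma\}$ is dense for every $\gamma<\mu$;
\item[(b)] two termwise compatible increasing sequences of length $<\mu$ have a common upper bound, provided that their heights have the same supremum, that it belongs to $S$, and that neither sequence attains it.
\end{enumerate}
\end{definition}

\begin{observation}\label{c2}
1) If $\sigma<\mu$ is regular and $\bbQ$ satisfies $(1)_b+(2)_b+(3)_{b,\sigma}$, then $\bbQ\times\mu\in K_{S^\mu_\sigma}$. So $\Ax_{\kappa,\mu}(K_{S^\mu_\sigma})$ implies the axiom for such $\bbQ$.

\noindent 2) For every $S$, $\Ax_{\kappa,\mu}(K_S)$ implies the well met axiom for $<\kappa$ dense sets.

\noindent 3) $\Ax_\mu(K_S)$ implies $\mu\setminus S\in J$.
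\end{observation}

\begin{PROOF}{\ref{c2}}
For (1) and (2), order $\bbQ\times\mu$ coordinatewise and let the height be the second coordinate; for (2) recall \ref{z4}(1). For (3), by \ref{a4} every $\bbP_{\mu\setminus S,\bar b}$ belongs to $K_S$, with height $\beta_p$.
\end{PROOF}

The next two proofs follow the method of \cite{Sh80} and \cite[1.2]{CDMMS}. We isolate the first step because it is needed again in \S4.

\begin{claim}\label{c3}
Let $\bbP_\xi$ be a $(<\mu)$-support iteration of forcing notions $\dot\bbQ_\zeta$ $(\zeta<\xi)$ satisfying $(1)_b+(2)_b$. Assume $\bbP_\zeta$ is $\mu^+$-c.c.\ for $\zeta<\xi$. For any $\langle p_\delta:\delta<\mu^+\rangle$ in $\bbP_\xi$ there are $p'_\delta\ge p_\delta$ and a pressing down relation $\sim$ such that: if $\delta\sim\delta'$ and $\zeta<\xi$, then every upper bound of $p'_\delta\rest\zeta$ and $p'_{\delta'}\rest\zeta$ forces that $p_\delta(\zeta),p_{\delta'}(\zeta)$ are compatible.
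\end{claim}

\begin{PROOF}{\ref{c3}}
List the union of the supports as $\zeta_i$ $(i<i^*\le\mu^+)$. Let $\dot f_i$ and $E_i$ witness $(2)_b$ for $\langle p_\delta(\zeta_i):\delta<\mu^+\rangle$. By the chain condition we may take $E_i\in\V$. Let $E$ be a club such that each $\delta\in E$ belongs to $E_i$ for all $i<\min(\delta,i^*)$, and satisfies $\supp(p_\gamma)\subseteq\{\zeta_i:i<\delta\}$ for all $\gamma<\delta$.

The iteration satisfies $(1)_b$. So for $\delta\in E\cap S^{\mu^+}_\mu$ we can choose $p'_\delta\ge p_\delta$ such that $p'_\delta\rest\zeta_i$ decides $\dot f_i(\delta)$ whenever $i<\delta$ and $\zeta_i\in\supp(p_\delta)$. Let $y_\delta$ list these indices $i$ with the decided values, and get $\sim$ on $E\cap S^{\mu^+}_\mu$ from \ref{z2}.

Suppose $\delta<\delta'$ are equivalent and $\zeta_i$ is in both supports. Then $i<\delta'$, so $i$ is listed in $y_{\delta'}=y_\delta$. Hence $\delta,\delta'\in E_i$ and the two decided values agree. The other coordinates are trivial.
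\end{PROOF}

\begin{claim}\label{c4}
Let $\bbP_\xi$ be a $(<\mu)$-support iteration with $\Vdash\dot\bbQ_\zeta\in K_{S_\zeta}$, where $S_\zeta\in\V$. Assume that the diagonal intersection of any $\mu$-sequence of the sets $S_\zeta$ is stationary. Then $\bbP_\xi$ satisfies $(1)_b+(2)_b$.
\end{claim}

\begin{PROOF}{\ref{c4}}
We prove $(2)_b$ by induction on $\xi$. Given $\langle p^0_\delta:\delta<\mu^+\rangle$, choose $p^i_\delta$ for $i<\mu$, increasing with $i$, taking upper bounds at limits. At stage $i+1$, apply \ref{c3} to $\langle p^i_\delta:\delta<\mu^+\rangle$, getting a relation $\sim_i$. Extend the resulting conditions to $p^{i+1}_\delta$ so that, for $\zeta\in\supp(p^i_\delta)$, the condition $p^{i+1}_\delta\rest\zeta$ decides $\hgt(p^i_\delta(\zeta))$ and forces $\hgt(p^{i+1}_\delta(\zeta))>i$.

By the assumption on the $S_\zeta$, for each $\delta$ there is a limit $\alpha_\delta<\mu$ such that whenever $i<\alpha_\delta$ and $\zeta\in\supp(p^i_\delta)$, we have $\alpha_\delta\in S_\zeta$ and the decided height of $p^i_\delta(\zeta)$ is below $\alpha_\delta$. By \ref{z2} there is a pressing down relation $\sim$ such that $\delta\sim\delta'$ implies $\alpha_\delta=\alpha_{\delta'}$, and $\delta\sim_i\delta'$ for all $i<\alpha_\delta$.

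For such $\delta,\delta'$ put $\alpha=\alpha_\delta$. We define an upper bound $r$ of $\{p^i_\delta,p^i_{\delta'}:i<\alpha\}$ by recursion on the coordinates $\zeta$ in the union of their supports. If $\zeta$ occurs on only one side, use $(1)_b$. Otherwise $r\rest\zeta$ forces that $\langle p^i_\delta(\zeta):i<\alpha\rangle$ and $\langle p^i_{\delta'}(\zeta):i<\alpha\rangle$ are increasing and termwise compatible, with heights below $\alpha$ and cofinal in $\alpha$. As $\alpha\in S_\zeta$, we can use \ref{c1}(b).
\end{PROOF}

\begin{claim}\label{c5}
Let $F$ be a normal filter on $\mu$. Let $\kappa>\mu^+$ be regular with $\nu^{<\mu}<\kappa$ for all $\nu<\kappa$, and let $\lambda=\lambda^{<\kappa}$ be regular. Some $(<\mu)$-support iteration of members of $\bigcup_{S\in F}K_S$ forces $2^\mu=\lambda$ and $\Ax_{\kappa,\mu}(K_S)$ for all $S\in F$. The same holds if, for a fixed $k$, we replace each $K_S$ throughout by the class of its members satisfying $(3)^k$.
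\end{claim}

Such cardinals always exist, e.g.\ $\kappa=\mu^{++}$ and $\lambda=(2^{\mu^+})^+$. Under GCH we may take $\kappa=\lambda=\mu^{++}$.

\begin{PROOF}{\ref{c5}}
We iterate for $\lambda$ steps, with iterands of cardinality $<\kappa$. By \ref{c4} each initial segment satisfies $(1)_b+(2)_b$, and it has a dense subset of size $\le\lambda$. By the usual bookkeeping, each pair consisting of some $S\in F$ and a canonical name for a quasi order on an ordinal $<\kappa$ is considered at unboundedly many stages. We force with the quasi order if it is in $K_S$, and with $\mu$-Cohen forcing otherwise. This makes $2^\mu=\lambda$.

In the final model let $\bbQ\in K_S$, with $S\in F$, and let $<\kappa$ dense sets be given. Take $M\prec\cH(\chi)$ of size $<\kappa$, for large $\chi$, such that $M$ is closed under sequences of length $<\mu$, includes $\mu$, and contains $\bbQ$, its height function and each of the dense sets. Then $\bbQ_0=\bbQ\cap M$ is in $K_S$, and the dense sets stay dense in it. A copy of $\bbQ_0$ with all these data lies in $\V[G_\eta]$ for all large $\eta<\lambda$. It suffices to show that $\bbQ_0\in K_S$ holds there.

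No sequences of length $<\mu$ are added, so only $(2)_b$ needs checking. In $\V[G_\eta]$ the rest of the iteration is again as in \ref{c4}. Indeed, a new $\mu$-sequence of members of $F$ is covered by an old one, by the chain condition, and stationary subsets of $\mu$ are preserved. So the rest of the iteration satisfies $(2)_b$.

Let $\langle q_\delta:\delta<\mu^+\rangle\in\V[G_\eta]$ be a sequence in $\bbQ_0$. Some condition $r$ in the rest of the iteration forces that $\dot f$ witnesses $(2)_b$ for this sequence, on a club from $\V[G_\eta]$. Choose $r_\delta\ge r$ deciding $\dot f(\delta)$. Take a pressing down relation under which equivalent indices have compatible $r_\delta$ and equal decided values. It witnesses $(2)_b$ for $\langle q_\delta:\delta<\mu^+\rangle$.

Finally, $(3)^k$ also passes to $\bbQ_0$ and to $\V[G_\eta]$, which gives the last sentence of the claim.
\end{PROOF}

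\begin{theorem}\label{c6}
For a family $\cS$ of subsets of $\mu$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\cS$ is included in a normal filter on $\mu$;
\item[(b)] some forcing notion satisfying $(1)_b+(2)_b$ forces $\Ax_\mu(K_S)$ for all $S\in\cS$;
\item[(c)] these axioms all hold in some forcing extension in which $\mu=\mu^{<\mu}$ is still an uncountable cardinal.
\end{enumerate}
\end{theorem}

\begin{PROOF}{\ref{c6}}
By \ref{c5}, (a) implies (b), and (b) clearly implies (c). Assume (c). In the extension, $\cS$ is included in the normal filter dual to $J$, by \ref{a2} and \ref{c2}(3). So the diagonal intersection of any $\mu$-sequence from $\cS$ in $\V$ is stationary there, and hence in $\V$. Thus $\cS$ generates a normal filter in $\V$.
\end{PROOF}

In particular, a partition of $\mu$ into $\mu$ stationary sets gives $\mu$ pairwise contradictory strengthenings of the well met axiom, each of which can be forced. This applies to $\mu=\aleph_1$ too.

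\begin{proof}[Proof of Theorem \ref{B}]
2) Let $\sigma=\cf(\varepsilon)$ and $W=\mu\setminus S^\mu_\sigma$. Every $\bbP_{W,\bar b}$ satisfies $(3)_{b,\varepsilon}$ by \ref{a4}(2), since a supremum which is not attained has cofinality $\sigma$. By \ref{z4}(3) it satisfies $(2)^\varepsilon_c$. So even the restricted form of $\Ax^\varepsilon_\mu$ implies $\mu\setminus S^\mu_\sigma\in J$. If $\cf(\varepsilon')\ne\sigma$, the two axioms together give $\mu\in J$, contradicting \ref{a2}.

1) We show that under $(1)_c$, the conditions $(2)^\varepsilon_c$ and $(2)^\sigma_c$ are equivalent, where $\sigma=\cf(\varepsilon)$. Let $\langle\varepsilon_i:i<\sigma\rangle$ be increasing, continuous and cofinal in $\varepsilon$, with $\varepsilon_0=0$.

Suppose COM wins the game of length $\varepsilon$. In the game of length $\sigma$ he simulates a long play. He copies the $i$-th move of INC as move $\varepsilon_i$, and at all other moves lets INC repeat COM's conditions. His own $i$-th move consists of the conditions of his long move $\varepsilon_i$, with a relation refining all those played up to that move; see \ref{z2}.

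Conversely, suppose COM wins the game of length $\sigma$. In the long game he plays his $i$-th short move at move $\varepsilon_i$. After the answer of INC he follows, for each $\delta$, a strategy witnessing $(1)_c$ until move $\varepsilon_{i+1}$. There this strategy supplies upper bounds, which he treats as the $i$-th short move of INC.

In both cases the two plays are mutually cofinal for each relevant $\delta$, so COM wins.
\end{proof}

\section{Separating well met from $\Ax^\omega_\mu$; the case $\mu=\aleph_1$}

We now predict a value by a list of $k$ candidates. The value to be predicted at a level depends on all the earlier lists. This prevents us from fixing the problem first and solving it at a later stage of an iteration.

\begin{hypothesis}
$2\le k<\omega$ and $B\subseteq{}^\mu\mu$. We fix an injection $\#:\cH(\mu)\to\mu$, and write $x[L]=x(\#L)$ for $x\in{}^\mu\mu$ and $L\in\cH(\mu)$.
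\end{hypothesis}

\begin{definition}\label{d2}
1) A \emph{list system} is a function $L$ on a subset of $\mu$ such that each $L(\alpha)$ is a subset of ${}^\alpha\mu\times\mu$ of size $<\mu$, and for each $t$ there are at most $k$ ordinals $j$ with $(t,j)\in L(\alpha)$. It is \emph{full} if its domain is a club of $\mu$.

\noindent 2) $x$ \emph{fits} $L$ at $\alpha\in\dom(L)$ if $(x\rest\alpha,x[L\rest\alpha])\in L(\alpha)$. It \emph{eventually fits} a full $L$ if it fits at all large $\alpha\in\dom(L)$.

\noindent 3) The conditions of $\bbP^k_B$ are the triples $p=(L,\beta,v)$ such that:
\begin{enumerate}
\item[(a)] $\beta<\mu$, $L$ is a list system, $\dom(L)\subseteq\beta$, and $e_p:=\dom(L)\cup\{\beta\}$ is closed;
\item[(b)] $v\in[B]^{<\mu}$, and $x\mapsto x\rest\beta$ is one-to-one on $v$.
\end{enumerate}
Let $p\le q$ iff $e_p\trianglelefteq e_q$, $L_p\subseteq L_q$, $v_p\subseteq v_q$, and each $x\in v_p$ fits $L_q$ at every $\alpha\in\dom(L_q)\setminus\beta_p$.

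\noindent 4) The \emph{type} of $p$ is $\tp(p)=(L,\beta,\{(x\rest\beta,x[L]):x\in v\})\in\cH(\mu)$.
\end{definition}

\begin{claim}\label{d3}
1) $\bbP^k_B$ satisfies $(1)_a$.

\noindent 2) Any $<\mu$ conditions of the same type have an upper bound, so $\bbP^k_B$ is $\mu$-centered.

\noindent 3) $\bbP^k_B$ satisfies $(3)^k$ and every $(3)_{b,\varepsilon}$.

\noindent 4) There are $|B|+\mu$ dense open sets such that a directed set meeting them yields a full list system which every $x\in B$ eventually fits.
\end{claim}

\begin{PROOF}{\ref{d3}}
1) Take the unions of the $L$'s and of the $v$'s, and the supremum of the $\beta$'s.

For the remaining parts, note the following. Suppose $(L,\beta)$ satisfies (a), $v\in[B]^{<\mu}$, and $\ell=\{(x\rest\beta,x[L]):x\in v\}$ has at most $k$ pairs with any given first coordinate. Then $(L\cup\{(\beta,\ell)\},\gamma,v)$ is a condition for all large $\gamma$, and every $x\in v$ fits at $\beta$. This gives (2). As $k\ge2$, it also shows that the sets $\{p:x\in v_p\}$ and $\{p:\beta_p>\gamma\}$ are dense, which gives (4).

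3) Consider at most $k$ increasing sequences of the same length $<\mu$, whose $i$-th terms have a common upper bound for each $i$. Let $p^j$ be their lubs. The sets $e_{p^j}$ are $\trianglelefteq$-comparable and the list systems agree. Let $(L,\beta)$ be the longest of the pairs $(L_{p^j},\beta_{p^j})$. If $x\in v_{p^j}$ and $\alpha\in\dom(L)\setminus\beta_{p^j}$, then a common upper bound of sufficiently late terms shows that $x$ fits $L$ at $\alpha$. In $v=\bigcup_jv_{p^j}$, at most $k$ members have the same restriction to $\beta$. So the construction above gives an upper bound.
\end{PROOF}

The next proof ends with a diagonalization in the style of Shelah's black boxes. Two forcing notions are \emph{equivalent} if their Boolean completions are isomorphic.

\begin{theorem}\label{d4}
If $B={}^\mu\mu$, then $\bbP=\bbP^k_B$ is not equivalent to any forcing notion satisfying $(3)^{k+1}$.
\end{theorem}

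\begin{PROOF}{\ref{d4}}
Suppose $\bbP'$ is such a forcing notion, and identify the two completions. An \emph{$x$-run} consists of increasing sequences $\langle p_n:n<\omega\rangle$ in $\bbP$ and $\langle p'_n:n<\omega\rangle$ in $\bbP'$ such that $x\in v_{p_0}$, the $\beta_{p_n}$ are strictly increasing, $p'_n$ forces $p_n$ into the generic, and $p_{n+1}$ forces $p'_n$ into the generic. By density, a finite part of a run can always be continued, and $p_{n+1}$ may be replaced by any extension before we go on.

The \emph{record} of the run is $\pi=\langle(\tp(p_n),x\rest\beta_{p_n}):n<\omega\rangle$. It determines $\alpha_\pi=\sup_n\beta_{p_n}$, $L_\pi=\bigcup_nL_{p_n}$ and $x\rest\alpha_\pi$. Let
\[
F(\pi)=\{x[L_\pi]:\text{some $x$-run has record }\pi\}.
\]

Then $|F(\pi)|\le k$. For suppose $x_0,\dots,x_k$ have runs with record $\pi$. By \ref{d3}(2) their conditions $p_{n+1}$ have a common upper bound, hence so do their conditions $p'_n$. By $(3)^{k+1}$ there is a generic filter containing all the runs. Its list system $L$ satisfies $\alpha_\pi\in\dom(L)$ and $L\rest\alpha_\pi=L_\pi$, and every $x_j$ fits at $\alpha_\pi$. So two of the values $x_j[L_\pi]$ are equal.

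We reach a contradiction by finding an $x$-run whose record satisfies $x[L_\pi]\notin F(\pi)$.

\medskip\noindent\underline{Case 1}: $|\alpha|^{\aleph_0}<\mu$ for all $\alpha<\mu$.

For each list system $L\in\cH(\mu)$, choose $x[L]$ outside $F(\pi)$ for every record $\pi$ all of whose terms have $\#$-value below $\sup(\dom(L))$. This excludes fewer than $\mu$ values. Now take an $x$-run in which each $\beta_{p_{n+1}}$ exceeds the $\#$-value of the $n$-th term of the record.

\medskip\noindent\underline{Case 2}: $\theta^{\aleph_0}=\mu$ for some infinite $\theta<\mu$.

For every $x$ there is a tree of finite parts of $x$-runs, indexed by ${}^{<\omega}\theta$, such that the sets $e_p$ at distinct immediate successors of a node are $\trianglelefteq$-incomparable. Its $\mu$ branches give records with pairwise distinct $L_\pi$. The associated tree of finite records belongs to $\cH(\mu)$, so at most $\mu$ such trees arise as $x$ varies. List them in length $\le\mu$. By recursion choose a branch $\pi_i$ of the $i$-th tree so that the $L_{\pi_i}$ are pairwise distinct. Choose $x$ with $x[L_{\pi_i}]\notin F(\pi_i)$ for all $i$. The tree for this $x$ is on the list, so some $\pi_i$ is the record of an $x$-run.
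\end{PROOF}

We turn to the axioms for $\mu=\aleph_1$. At limit stages we use trees of conditions, as in the proofs that iterations add no reals \cite[Ch.~V, VIII]{Shf}.

\begin{theorem}\label{d5}
Let $\mu=\aleph_1$, so CH holds, and let $\kappa,\lambda$ be as in \ref{c5}. There is a countably closed, cardinal preserving forcing extension in which:
\begin{enumerate}
\item[(a)] $2^{\aleph_1}=\lambda$ and $\Ax_{\kappa,\mu}((1)_b+(2)_b+(3)^{k+1})$ holds;
\item[(b)] for some $B$ of size $\aleph_2$, there are $\aleph_2$ dense open subsets of $\bbP^k_B$ which no directed set meets.
\end{enumerate}
\end{theorem}

\begin{PROOF}{\ref{d5}}
Let $\V_0$ be the ground model, with $\#\in\V_0$. Add generic functions $x_\delta:\omega_1\to\omega_1$ $(\delta<\omega_2)$ by countable conditions. Call the resulting model $\V$, and let $B=\{x_\delta:\delta<\omega_2\}$. In $\V$ take the iteration $\langle\bbP_\xi,\dot\bbQ_\zeta:\xi\le\lambda,\zeta<\lambda\rangle$ from \ref{c5}, for the club filter and with iterands satisfying $(3)^{k+1}$. By \ref{c2}(1) it forces (a), since $(3)^{k+1}$ implies $(3)_{b,\omega}$ and passes from $\bbQ$ to $\bbQ\times\omega_1$.

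All these models have the same $\cH(\aleph_1)$ and the same $\aleph_2$. Call a full list system \emph{large} if $\aleph_2$ of the $x_\delta$ eventually fit it. This is absolute between the models. By \ref{d3}(4), it suffices to prove by induction on $\xi\le\lambda$ that $\bbP_\xi$ forces that there is no large list system.

\medskip\noindent\underline{Stage A}: $\xi=0$.

A full list system $L\in\V$ belongs to the extension of $\V_0$ by $\aleph_1$ of the $x_\delta$. Any other $x_\delta$ is generic over that model. The restrictions $L\rest\alpha$ for $\alpha\in\dom(L)$ are distinct, and each $L(\alpha)$ is countable. So by density such an $x_\delta$ fails to fit at unboundedly many $\alpha$.

\medskip\noindent\underline{Stage B}: Splitting trees.

Work in any of our models. Let $\dot L$ be a name for a full list system, in a forcing notion adding no countable sequences. A \emph{splitting tree for $\delta$} is a family $\langle p_s,\beta_s,L_s:s\in{}^{<\omega}2\rangle$ such that:
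\begin{enumerate}
\item[(i)] $p_s\le p_{s\conc i}$ and $\beta_s<\beta_{s\conc i}$;
\item[(ii)] $p_s$ forces $\beta_s\in\dom(\dot L)$ and $\dot L\rest\beta_s=L_s$;
\item[(iii)] $L_{s\conc0}\rest\gamma\ne L_{s\conc1}\rest\gamma$ for some $\gamma\le\min(\beta_{s\conc0},\beta_{s\conc1})$;
\item[(iv)] $p_\emptyset$ forces that $x_\delta$ fits $\dot L$ at every $\alpha\in\dom(\dot L)\setminus\beta_\emptyset$.
\end{enumerate}
Its \emph{shape} consists of $\langle\beta_s,L_s:s\in{}^{<\omega}2\rangle$ and $x_\delta\rest\sup_s\beta_s$. There are at most $\aleph_1$ shapes. We need three facts.

\begin{enumerate}
\item[$(*)_1$] If $p_s$ forces that $\dot L$ is not in the model over which we force, then it has two extensions as in (i)--(iii).
\end{enumerate}
Otherwise, for each $\gamma$ all extensions of $p_s$ deciding $\dot L\rest\gamma$ would give it the same value, and these values would define $\dot L$.

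\begin{enumerate}
\item[$(*)_2$] There are no distinct $\delta_0,\dots,\delta_k$ with splitting trees $\langle p^j_s\rangle_s$ of the same shape such that, for every $y\in{}^\omega2$, the set $\{p^j_{y\rest n}:j\le k,n<\omega\}$ has an upper bound.
\end{enumerate}
For suppose there are. Let $\alpha_y=\sup_n\beta_{y\rest n}$ and $L_y=\bigcup_nL_{y\rest n}$. By (iii) the set $\{\#L_y:y\in{}^\omega2\}$ is uncountable. It belongs to $\V_0$, because the shape and all reals do. By the genericity of the $x_\delta$ over $\V_0$, for some $y$ the values $x_{\delta_j}[L_y]$ $(j\le k)$ are pairwise distinct. The upper bound for this $y$ forces $\alpha_y\in\dom(\dot L)$ and $\dot L\rest\alpha_y=L_y$, and that every $x_{\delta_j}$ fits at $\alpha_y$. These functions agree below $\alpha_y$, so a list has $k+1$ members, a contradiction.

\begin{enumerate}
\item[$(*)_3$] In an $\aleph_2$-c.c.\ forcing notion, any family of conditions indexed by a set of size $\aleph_2$ has $k+1$ members with a common upper bound.
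\end{enumerate}
Indeed, we can find $\aleph_2$ disjoint compatible pairs, take an upper bound of each pair, and repeat.

Now let $\xi>0$, assume the induction hypothesis, and suppose $p^*\in\bbP_\xi$ forces that $\dot L$ is large. Then $p^*$ forces $\dot L\notin\V[G_\eta]$ for every $\eta<\xi$. By the chain condition, $\cf(\xi)\le\aleph_1$.

\medskip\noindent\underline{Stage C}: $\xi=\eta+1$.

Work in $\V[G_\eta]$, where $p^*\rest\eta\in G_\eta$, and force with $\bbQ_\eta$ above $p^*(\eta)$. For $\aleph_2$ ordinals $\delta$, some condition forces that $x_\delta$ eventually fits $\dot L$. By $(*)_1$ each such $\delta$ has a splitting tree, and $\aleph_2$ of these trees have the same shape.

By $(2)_b$ and \ref{z2}, the full product of countably many copies of $\bbQ_\eta$ is $\aleph_2$-c.c. So by $(*)_3$ there are $k+1$ of the trees whose conditions at $s$ have a common upper bound, for every $s$. By $(3)^{k+1}$, this contradicts $(*)_2$.

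\medskip\noindent\underline{Stage D}: $\xi$ is a limit.

If $p\in\bbP_\xi$ and $p\rest\eta\le r\in\bbP_\eta$, write $r*p=r\cup p\rest[\eta,\xi)$. Applying $(*)_1$ to the quotient over $\V[G_\eta]$, and then taking a common extension in $G_\eta$ of the two restrictions, we get:
\begin{enumerate}
\item[$(*)_4$] If $p_s\ge p^*$ and $\eta<\xi$, then the two extensions in $(*)_1$ can be chosen with the same restriction to $\eta$.
\end{enumerate}

Fix a cofinal $Z\subseteq\xi$ of order type $\cf(\xi)$. Let $\delta$ be one of the $\aleph_2$ ordinals such that some extension of $p^*$ forces $x_\delta$ to fit eventually. We construct a splitting tree for $\delta$ above $p^*$, and an increasing sequence $\langle\xi_n:n<\omega\rangle$ in $Z$, such that:
\begin{enumerate}
\item[(v)] if $s,t\in{}^n2$, $m<n$ and $s\rest m=t\rest m$, then $p_s\rest\xi_m=p_t\rest\xi_m$;
\item[(vi)] every $p_s$ has support included in $\sup_n\xi_n$.
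\end{enumerate}
Suppose level $n$ is given. If $\cf(\xi)=\aleph_0$, let $\xi_n$ be the $n$-th member of $Z$. Otherwise choose $\xi_n$ above the earlier $\xi_m$ and above the supports at level $n$. Start with $p_{s\conc i}=p_s$, and treat each $s\in{}^n2$ in turn. By $(*)_4$, extend the currently equal conditions $p_{s\conc0},p_{s\conc1}$ so that (i)--(iii) hold and they have the same restriction $r$ to $\xi_n$. For each $t\in{}^{n+1}2$ not extending $s$, replace $p_t$ by $(r\rest\xi_m)*p_t$, where $m$ is the length of the longest common initial segment of $s$ and $t$. Each such step preserves (v).

By CH, $\aleph_2$ of these trees have the same shape and the same sequence $\langle\xi_n:n<\omega\rangle$. Fix them. Let $\bbT$ be the set of families $\bar u=\langle u_s:s\in{}^{<\omega}2\rangle$ such that
\[
u_s\in\bbP_{\xi_{|s|}}\quad\text{and}\quad u_{s\conc i}\rest\xi_{|s|}=u_s ,
\]
ordered coordinatewise. Increasing $\omega$-sequences in $\bbT$ have upper bounds, chosen by recursion on $|s|$ and on the coordinates of the iteration.

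\begin{enumerate}
\item[$(*)_5$] $\bbT$ is $\aleph_2$-c.c.
\end{enumerate}
To prove this, note first that if $\bar u\in\bbT$ and $u_s\le r\in\bbP_{\xi_{|s|}}$, then $\bar u$ has an extension with value $r$ at $s$. Namely, replace each $u_t$ by $(r\rest\xi_m)*u_t$, with $m$ as above.

Now let $\bar u^{\gamma,0}\in\bbT$ for $\gamma<\omega_2$. Let $\langle s_n:n<\omega\rangle$ list ${}^{<\omega}2$, each member infinitely often. At step $n$ apply \ref{c3} to $\langle u^{\gamma,n}_{s_n}:\gamma<\omega_2\rangle$. This gives a relation $\sim_n$ and stronger conditions, which we take as the values at $s_n$ of extensions $\bar u^{\gamma,n+1}\ge\bar u^{\gamma,n}$. By \ref{z2} there are $\gamma\ne\gamma'$ with $\gamma\sim_n\gamma'$ for all $n$.

We define a common upper bound $\bar w$ of all $\bar u^{\gamma,n},\bar u^{\gamma',n}$, by recursion on $|s|$ and then on the new coordinates $\zeta<\xi_{|s|}$. The part $w_s\rest\zeta$ already defined forces that $u^{\gamma,n}_s(\zeta)$ and $u^{\gamma',n}_s(\zeta)$ are compatible for infinitely many $n$, hence for all $n$. So $(3)_{b,\omega}$ provides $w_s(\zeta)$. This proves $(*)_5$.

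Finally, consider the splitting tree $\langle p_s\rangle_s$ of one of our $\delta$. Define $\bar u^n\in\bbT$ by $u^n_s=p_t\rest\xi_{|s|}$, where $t\in{}^n2$ is comparable with $s$. By (v) this does not depend on the choice of $t$. The $\bar u^n$ increase with $n$; let $\bar u(\delta)$ be an upper bound.

By $(*)_3$ and $(*)_5$, there are distinct $\delta_0,\dots,\delta_k$ such that the $\bar u(\delta_j)$ have a common upper bound $\bar w\in\bbT$. For $y\in{}^\omega2$, the union $\bigcup_mw_{y\rest m}$ is a condition in $\bbP_\xi$. By (vi) it is above the conditions at $y\rest n$ of all $k+1$ splitting trees, for every $n$. This contradicts $(*)_2$.
\end{PROOF}

\begin{conclusion}\label{d6}
For $\mu=\aleph_1$ and $k\ge2$, the axiom for $(1)_b+(2)_b+(3)^{k+1}$ does not imply the axiom for $(1)_a+(2)_b+(3)^k$. In particular, neither the well met axiom nor its finitely met version implies $\Ax^\omega_{\aleph_1}$.
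\end{conclusion}

\begin{PROOF}{\ref{d6}}
By \ref{d5}, \ref{d3} and \ref{z4}.
\end{PROOF}

\begin{proof}[Proof of Theorem \ref{C}]
1) For $\mu=\aleph_1$ use \ref{d5} with $k=2$. The well met axiom holds by \ref{z4}(2), and $\bbP^2_B$ satisfies $(1)_c+(2)^\varepsilon_c$ by \ref{d3} and \ref{z4}(3).

For $\mu>\aleph_1$, choose an infinite regular $\sigma<\mu$ other than $\cf(\varepsilon)$, and force $\Ax_{\kappa,\mu}(K_{S^\mu_\sigma})$ by \ref{c5}. By \ref{c2}, the well met axiom and the axiom for $(1)_b+(2)_b+(3)_{b,\sigma}$ both hold. So $\Ax^\varepsilon_\mu$ fails by \ref{B}(2).

2) Take $\bbP^2_B$ with $B={}^\mu\mu$, and use \ref{d3}, \ref{d4} and \ref{z4}(2).
\end{proof}

\begin{thebibliography}{CDMMS}

\bibitem[ALM]{ALM} D. Asper\'o, P. Larson and J. T. Moore, \emph{Forcing axioms and the continuum hypothesis}, Acta Math. 210 (2013), 1--29.

\bibitem[Ba]{Ba} J. E. Baumgartner, \emph{Iterated forcing}, in: Surveys in set theory, London Math. Soc. Lecture Note Ser. 87, 1983, 1--59.

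\bibitem[CDMMS]{CDMMS} J. Cummings, M. D\v{z}amonja, M. Magidor, C. Morgan and S. Shelah, \emph{A framework for forcing constructions at successors of singular cardinals}, Trans. Amer. Math. Soc. 369 (2017); arXiv:1403.6795.

\bibitem[DS]{DS} K. J. Devlin and S. Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. 29 (1978), 239--247.

\bibitem[LR]{LR} C. Lambie-Hanson and A. Rinot, \emph{Knaster and friends I: closed colorings and precalibers}, Algebra Universalis 79 (2018); arXiv:1809.08480.

\bibitem[Sh:80]{Sh80} S. Shelah, \emph{A weak generalization of MA to higher cardinals}, Israel J. Math. 30 (1978), 297--306.

\bibitem[Sh:546]{Sh546} S. Shelah, \emph{Was Sierpi\'nski right? IV}, J. Symbolic Logic 65 (2000); arXiv:math/9712282.

\bibitem[Sh:1036]{Sh1036} S. Shelah, \emph{Forcing axioms for $\lambda$-complete $\mu^+$-c.c.}, arXiv:1310.4042, version of 2020-07-29.

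\bibitem[Sh:f]{Shf} S. Shelah, \emph{Proper and improper forcing}, second edition, Springer, 1998.

\bibitem[ShSt]{ShSt} S. Shelah and L. Stanley, \emph{Generalized Martin's axiom and Souslin's hypothesis for higher cardinals}, Israel J. Math. 43 (1982), 225--236; corrigendum, ibid. 53 (1986), 304--314.

\end{thebibliography}
\end{document}
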